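\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\CC}{\mathbb C}
\begin{document}

\title{Exact field-dependent quantum gauge transformations in Einstein--Maxwell theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finite field-dependent quantum gauge transformations for the fully nonlinear Einstein--Maxwell theory in the gaugeon formalism. In harmonic gauge, one gaugeon quartet for each local symmetry shifts the gauge parameters to arbitrary values. The transformation is local, commutes with the BRST operator and has unit Jacobian. It acts on generating functionals with sources and gives an all-order Landau--Khalatnikov--Fradkin formula for gravity. Further quartets connect these gauges with any finite list of others, the axial gauge included. We then prove that the gravitational gauge used here is the only covariant first-order completion of the de Donder gauge for which such a construction exists. With $n\ge1$ vector quartets, the largest number of gauge-parameter values that can be connected is $n+1$ if the gauge condition is not harmonic, $(n+1)(n+2)/2$ if it is harmonic but has a different weight, and infinite in the remaining case.
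\end{abstract}
\maketitle

\section{Introduction}

Electromagnetism and gravitation are gauge theories, and their covariant quantization begins with a choice of gauge. Once the choice is made, no gauge transformation relates the field operators of different gauges. Yokoyama's gaugeon formalism \cite{yo,yk} restores this freedom. It adds unphysical fields, the gaugeons, which serve as the parameters of a quantum gauge transformation. This transformation preserves the form of the action and changes the gauge parameter. In the BRST symmetric version \cite{iz,kse} the gaugeons belong to a quartet, and the standard formalisms for different gauge parameters are embedded in a single theory.

Nonlinear gauge symmetries have proved harder. For Yang--Mills fields, Sakoda \cite{sak} applied the Faddeev--Popov trick twice and obtained a transformation between standard gauges. As noted in \cite{sem}, it reaches only two values of the gauge parameter. For gravity, gaugeon actions were given in \cite{up1,up2}. There the metric is shifted by a linearized diffeomorphism, which preserves the Einstein action only at lowest order. We know of no gaugeon formalism for the nonlinear theory.

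Gauges can also be related by field-dependent BRST transformations \cite{jm,ll}, whose parameter is a nonlocal fermionic functional. Upadhyay \cite{src} proposed a bosonic analogue, in which the constant parameter of the quantum gauge transformation becomes a functional of the fields. He argued that this takes the source-free Maxwell path integral from the Lorentz gauge to the axial gauge, and he left sources and gravity as open problems.

The present work solves both problems. We give an exact quantum gauge transformation for nonlinear Einstein--Maxwell theory which reaches every value of the gauge parameters, and we obtain its action on Green functions to all orders. We show that a spacetime-independent parameter cannot carry the Lorentz integrand into the axial one, and we give a local transformation that does. Finally, we determine how many gauge parameters a given number of gaugeons can connect in every covariant first-order completion of the de Donder gauge. The answer singles out one gauge.

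The starting point is that the harmonic condition is linear in the coordinates, regarded as scalar fields. This fact underlies Nakanishi's formulation of quantum gravity \cite{nak,kugo} and Fr\"ob's invariant observables \cite{frob}. We combine it with the three-parameter Abelian Lagrangian of \cite{yk,kse}.

Section II sets up the action. Section III gives the transformation, its Jacobian and its effect on Green functions. Section IV connects different gauge conditions. Section V proves the classification, and Sec.~VI concludes.

\section{Einstein--Maxwell theory in the gaugeon formalism}

We first write the gaugeon action in variables in which the quantum gauge transformation will be linear. Let $S_{\rm inv}[g,A,\psi]$ be the Einstein--Maxwell action with charged scalars $\psi$ in $d$ dimensions. Any local invariant terms may be added. Green functions are understood in perturbation theory about flat space, with dimensional regularization.

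Introduce scalars $X=(X^a,X^\bullet)$. The $X^a$, $a=0,\dots,d-1$, play the role of coordinates. The field $X^\bullet$ is a Stueckelberg phase, so that $A+dX^\bullet$ and $e^{ieX^\bullet}\psi$ are $U(1)$ invariant. With $\Box$ the scalar d'Alembertian of the full metric, put
\begin{equation}
\cF^a[X]=\Box X^a,\qquad \cF^\bullet[X]=\nabla^\mu A_\mu+\Box X^\bullet .
\end{equation}
These functions obey the exact identity
\begin{equation}\label{lin}
\cF[X+Y]=\cF[X]+\Box Y .
\end{equation}

Add the multiplier $B$, the ghosts $c,c_\star$ and the gaugeon quartet $Y,Y_\star,K,K_\star$. Each has $d+1$ components, and each component is a neutral spacetime scalar. The action is
\begin{equation}\label{act}
S_{\xi,\alpha,\beta}=S_{\rm inv}+\int d^dx\sqrt{-g}\Big[B\cF+\frac\xi2B^2-c_\star\Box c
+Y_\star\Box Y+\alpha BY_\star+\frac\beta2Y_\star^2-K_\star\Box K\Big].
\end{equation}
Each parameter stands for a gravitational and an electromagnetic number. For example, $\xi B^2=\xi_{\rm g}\eta^{ab}B_aB_b+\xi_{\rm e}B_\bullet^2$. The usual factors of $i$ are absorbed into the antighosts.

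The nilpotent BRST transformation is
\begin{equation}
\delta X=c,\qquad \delta Y=K,\qquad \delta c_\star=B,\qquad \delta K_\star=Y_\star ,
\end{equation}
with all other variations zero. It is a symmetry because
\begin{equation}
S_{\xi,\alpha,\beta}=S_{\rm inv}+\delta\int d^dx\sqrt{-g}\Big[c_\star\Big(\cF+\frac\xi2B\Big)+K_\star\Big(\Box Y+\alpha B+\frac\beta2Y_\star\Big)\Big].
\end{equation}

The action (\ref{act}) is still invariant under diffeomorphisms and $U(1)$ transformations. Every perturbative configuration has exactly one representative with $X^a=x^a$ and $X^\bullet=0$. We call the action restricted to these representatives its \emph{coordinate form}, and this is the action that is quantized. Since $\delta$ commutes with gauge transformations, it induces a nilpotent symmetry $s$ of the coordinate form. This is the usual BRST operator, with $sg=-\pounds_cg$ and $sA=dc^\bullet-\pounds_cA$.

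In the coordinate form $\cF^a=-\Gamma^a$, where $\Gamma^a=g^{bc}\Gamma^a_{bc}$. The first three terms in the bracket of (\ref{act}) give Nakanishi's Lagrangian \cite{nak} with a gauge parameter. Eliminating $B_a$ from these terms produces
\begin{equation}\label{gf}
-\frac1{2\xi_{\rm g}}\sqrt{-g}\,\eta_{ab}\Gamma^a\Gamma^b ,
\end{equation}
whose quadratic part is the usual de Donder term.

The gaugeons decouple exactly. The field $Y$ occurs only in $Y_\star\Box Y$. Integrating over it sets $Y_\star=0$ and gives an inverse determinant of $\sqrt{-g}\,\Box$, which the integral over $K,K_\star$ cancels. Hence, for sources $J$ coupled to the fields outside the quartet, the generating functional $Z_\xi[J]$ is that of the standard formalism, whatever $\alpha$ and $\beta$ are.

\section{Finite field-dependent quantum gauge transformation}

We now shift $\xi$ by a change of variables. For any pair of numbers $\tau=(\tau_{\rm g},\tau_{\rm e})$, define
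\begin{equation}\label{shift}
\hat X=X+\tau Y,\qquad \hat c=c+\tau K,\qquad \hat Y_\star=Y_\star-\tau B,\qquad \hat K_\star=K_\star-\tau c_\star ,
\end{equation}
and leave the other fields unchanged. These maps form an additive group. They commute with $\delta$ and with gauge transformations.

By (\ref{lin}), the combinations $B\cF+Y_\star\Box Y$ and $c_\star\Box c+K_\star\Box K$ are invariant. Expanding the three remaining terms of (\ref{act}) gives
\begin{equation}\label{form}
S_{\hat\xi,\hat\alpha,\beta}[\hat\Phi]=S_{\xi,\alpha,\beta}[\Phi],\qquad
\hat\xi=\xi+2\tau\alpha+\tau^2\beta,\qquad \hat\alpha=\alpha+\tau\beta ,
\end{equation}
where $\Phi$ denotes all the fields. For $\alpha=1/2$ and $\beta=0$, the Type II theory of \cite{yk}, this reads $\hat\xi=\xi+\tau$. Every value of $\xi$ is therefore reached.

To return to the coordinate form, we follow (\ref{shift}) by the gauge transformation that restores $\hat X=(x,0)$. With $\hat x^a=x^a+\tau_{\rm g}Y^a(x)$, the result is
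\begin{equation}\label{qgt}
\begin{gathered}
\hat g^{ab}(\hat x)=g^{\mu\nu}(x)\,\partial_\mu\hat x^a\partial_\nu\hat x^b,\qquad
\hat A_a(\hat x)\,\partial_\mu\hat x^a=A_\mu(x)+\tau_{\rm e}\partial_\mu Y^\bullet(x),\\
\hat\psi(\hat x)=e^{ie\tau_{\rm e}Y^\bullet(x)}\psi(x),\qquad \hat c(\hat x)=c(x)+\tau K(x),
\end{gathered}
\end{equation}
and similarly for the other scalars. This is a finite gauge transformation with the bosonic field-dependent parameter $\tau Y(x)$. It satisfies (\ref{form}) with no expansion in the metric, and it commutes with $s$.

Next we compute the Jacobian. Expanded in the fields, (\ref{qgt}) has the form $\hat\Phi=\Pi(\Phi+Q(\Phi))$. Here $\Pi$ is a triangular matrix of differential operators with unit diagonal. The series $Q$ starts at second order and has finitely many derivatives at each order. Thus ${\rm Sdet}\,\Pi=1$, and every term of ${\rm Str}\ln(1+\delta Q/\delta\Phi)$ is the loop integral of a polynomial. Such integrals vanish in dimensional regularization, so the Jacobian is one.

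Dimensionally regularized Green functions are invariant under substitutions of this kind, provided they are made in both the action and the source term \cite{tv,bm}. Together with the decoupling of Sec.~II, this gives, to all orders,
\begin{equation}\label{Z}
Z_{\hat\xi}[J]=\int{\cal D}\Phi\,\exp i\Big(S_{\xi,\alpha,\beta}[\Phi]+\int J\,\hat\Phi[\Phi]\Big).
\end{equation}

The gaugeon integral in (\ref{Z}) can be done. Choose $\alpha=0$, $\tau=1$ and $\beta=\hat\xi-\xi$. At fixed metric, $Y$ is then a normalized Gaussian field with
\begin{equation}
\langle Y^a(x)Y^b(y)\rangle_Y=-i\beta_{\rm g}\eta^{ab}\Delta_g(x,y),\qquad
\langle Y^\bullet(x)Y^\bullet(y)\rangle_Y=-i\beta_{\rm e}\Delta_g(x,y).
\end{equation}
Here $\Delta_g(x,y)=\int d^dz\sqrt{-g}\,{\cal G}(x,z){\cal G}(z,y)$, and ${\cal G}$ is the Feynman solution of $\sqrt{-g}\,\Box{\cal G}=\delta^d$. For any product $O$ of the fields $g,A,\psi$ we obtain
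\begin{equation}\label{lkf0}
\big\langle O[g,A,\psi]\big\rangle_{\hat\xi}=\Big\langle\big\langle O[\hat g,\hat A,\hat\psi]\big\rangle_Y\Big\rangle_\xi .
\end{equation}

In particular, let $O_l$ be local scalars of charges $e_l$, and put $\tilde O_l(p)=\int d^dx\sqrt{-g}\,e^{ip\cdot x}O_l(x)$. The transformation multiplies this integrand by $\exp(ip_aY^a+ie_lY^\bullet)$. Therefore
\begin{equation}\label{lkf}
\begin{split}
\Big\langle\prod_l\tilde O_l(p_l)\Big\rangle_{\hat\xi}
=\Big\langle&\int\prod_l\Big[d^dx_l\sqrt{-g}\,e^{ip_l\cdot x_l}O_l(x_l)\Big]\\
&\times\exp\Big\{\frac i2\sum_{l,m}\big[(\hat\xi_{\rm g}-\xi_{\rm g})\,p_l\cdot p_m+(\hat\xi_{\rm e}-\xi_{\rm e})\,e_le_m\big]\Delta_g(x_l,x_m)\Big\}\Big\rangle_\xi .
\end{split}
\end{equation}
With gravity switched off this is the Landau--Khalatnikov--Fradkin formula \cite{lkf}. With gravity, momentum plays the role of charge, and the kernel is that of the quantized metric.

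\section{Connecting different gauge conditions}

We turn to changes of the gauge condition itself, beginning with the transformation of \cite{src}. On the ghosts it acts by $c\to c+K\tau[\Phi]$ and $K_\star\to K_\star-c_\star\tau[\Phi]$, with $K$ and $c_\star$ fixed. The parameter $\tau[\Phi]$ is independent of position, so the function
\begin{equation}
c(x)c_\star(y)+K(x)K_\star(y)
\end{equation}
is invariant for every choice of $\tau[\Phi]$. A change of variables taking one integrand into the other would preserve its expectation value. But that value is twice the ghost propagator, which is proportional to $1/k^2$ in the Lorentz gauge and to $1/(\zeta\cdot k)$ in the axial gauge with vector $\zeta$. No such $\tau[\Phi]$ can therefore connect the two integrands.

A position-dependent parameter can. We use Sakoda's repeated Faddeev--Popov trick \cite{sak}. Let $N$ gauges be given by local functions $\cF_j$, with invertible free ghost operators, and by weights $\xi_j\Omega_j$. Take $N$ copies of $(X,c,c_\star,B)$ and the action
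\begin{equation}\label{rep}
S=S_{\rm inv}+\delta\sum_{j=1}^N\int d^dx\sqrt{-g}\;c_{\star j}\Big(\cF_j[X_j]+\frac{\xi_j}2\,\Omega_j[X_j]B_j\Big).
\end{equation}
In \emph{frame} $j$ we set $X_j=(x,0)$ and regard the differences $X_i-X_j$ as gaugeons.

At fixed $g$ and $A$, each copy $i\ne j$ integrates to one. Indeed, the derivative of its integral with respect to $\xi_i$ is the integral of a $\delta$-variation, and at $\xi_i=0$ the integral is the Faddeev--Popov identity. So frame $j$ has the Green functions of gauge $j$.

The passage from frame $j$ to frame $i$ is the finite gauge transformation with parameter $X_i-X_j$, followed by a relabelling. It commutes with $s$. The signs from the relabelling cancel between bosons and ghosts, so its Jacobian is one as before, and (\ref{Z}) holds for it. If one copy is in the harmonic--Lorentz gauge and carries the quartet of Sec.~II, a single theory contains all values of $(\xi_{\rm g},\xi_{\rm e})$ together with the other gauges.

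For Maxwell theory in flat space, two copies give
\begin{equation}
{\cal L}=-\frac14F_{\mu\nu}F^{\mu\nu}+B\,\partial\cdot A+\frac\xi2B^2-c_\star\Box c
+Y_\star\,\zeta\cdot(A+\partial Y)+\frac{\xi'}2Y_\star^2-K_\star\,\zeta\cdot\partial(c+K).
\end{equation}
The substitution
\begin{equation}
\hat A=A+\partial Y,\quad \hat Y=-Y,\quad \hat c=c+K,\quad \hat K=-K,\quad B\leftrightarrow Y_\star,\quad c_\star\leftrightarrow K_\star
\end{equation}
exchanges $(\partial,\xi)$ with $(\zeta,\xi')$ in the two gauge-fixing sectors. Thus $\hat A$ is the axial-gauge field, and the Lorentz--axial connection sought in \cite{src} holds with sources. In loops, the axial pole must be given the same prescription on both sides, one for which its product with $\zeta\cdot k$ is unity.

\section{Uniqueness of the harmonic gauge}

Section III used two properties of (\ref{gf}): the gauge condition is linear in $X$, and the weight does not depend on $X$. We now prove that both are necessary. We take $d\ge4$, set $A=\psi=0$ and write $X^a=x^a+\theta^a$.

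\subsection{Statement of the result}

Define
\begin{equation}
\gamma^{ab}=g^{\mu\nu}\partial_\mu X^a\partial_\nu X^b-\eta^{ab},\qquad
Z^a{}_{bc}=\frac{\partial x^\mu}{\partial X^b}\frac{\partial x^\nu}{\partial X^c}\nabla_\mu\nabla_\nu X^a .
\end{equation}
In the coordinate form these are $g^{ab}-\eta^{ab}$ and $-\Gamma^a_{bc}$. Indices are moved with $\eta$.

A \emph{first-order completion of the de Donder gauge} is a pair $(\cF^a,\Omega^{ab})$ of power series in $\gamma$, covariant under the full Lorentz group, such that $\cF$ is linear in $Z$ and
\begin{equation}
\cF^a=\eta^{bc}Z^a{}_{bc}+O(\gamma Z),\qquad \Omega^{ab}=\eta^{ab}+O(\gamma).
\end{equation}
The gauge-fixing term is $\sqrt{-g}\,[B_a\cF^a+\frac\xi2\Omega^{ab}B_aB_b]$. We identify completions related by $B\to C(\gamma)B$, where $C$ is a covariant matrix series with $C(0)=1$. The class contains the linear de Donder condition in every covariant algebraic parametrization of the metric. The harmonic condition is $\Box X^a=(\eta^{bc}+\gamma^{bc})Z^a{}_{bc}$.

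We call an expression \emph{local} if it is a formal power series in the deviations from the vacuum, each term being a differential polynomial with constant coefficients. A \emph{gaugeon formalism with $r$ components} that connects distinct values $\xi_1,\dots,\xi_N$ consists of the following.

(i) There are quartets $(Y,K,K_\star,Y_\star)$, where $Y$ is any collection of Lorentz tensors with $r$ components in all. For each $j$ there is a local action $S_j$ whose ghost-free part is $S_{\rm inv}[g]+G_j$, with
\begin{equation}\label{Gj}
G_j=\int d^dx\sqrt{-g}\Big[B_a\cF^a+\frac{\xi_j}2\Omega^{ab}B_aB_b+Y_\star\cdot\Xi_j\Big].
\end{equation}
The $\Xi_j$ are arbitrary local functions that vanish in the vacuum, and the gaugeon kinetic operator is nondegenerate.

(ii) There are local transformations with local inverses that take $S_1$ into $S_j$, preserve ghost number and commute with $\delta$. They act on the metric as changes of coordinates. In the present variables this means that they leave $g$ fixed and change $X$.

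(iii) The actions and transformations are covariant under the full Lorentz group.

The form (\ref{Gj}) is the way the standard formalism is embedded in \cite{iz,kse}. We do not restrict the ghost terms or the number of derivatives.

\medskip
\noindent{\bf Theorem.} {\it In every such formalism:

(a) if $\cF$ is not equivalent to $\Box X$, then $N\le 1+r/d$;

(b) if $\cF=\Box X$ and $\Omega\ne\eta$, then $N\le\frac12(1+r/d)(2+r/d)$.

\noindent Both bounds are attained whenever $r$ is a multiple of $d$. In the remaining case (\ref{gf}), $r=d$ suffices to connect all values of $\xi$.}
\medskip

The last statement was proved in Sec.~III. For the bounds, we show that the gaugeons determine a space $U$ of functions of the label $j$, of dimension at most $1+r/d$. Any nonlinearity of the gauge then forces $U$, or its square, to contain all functions of $j$.

\subsection{Linear relations}

Let $\phi=(\theta,Y)$ and $b=(B,Y_\star)$ be the variables of frame 1. Each has $d+r$ components. Expand
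\begin{equation}
G_1=\langle b,\chi(g,\phi)\rangle+\tfrac12\langle b,H b\rangle+O(b^3),
\end{equation}
where the bracket includes $\int d^dx\sqrt{-g}$. The multipliers are $\delta$-variations of antighosts. By (ii), the locus $b=0$ of the ghost-free sector is therefore the same in all frames. Let $X_j(g,\phi)$ be the coordinates of frame $j$ on this locus.

Start from the image of $(\phi,0)$ in frame $j$ and switch on $B$ alone. The corresponding point of frame 1 is $(\phi+\Sigma_jB,\ \Lambda_j^\dagger B)+O(B^2)$, where $\Sigma_j$ and $\Lambda_j$ are local operators depending on $g$ and $\phi$. The equality $G_j=G_1$ gives, at first order in $B$,
\begin{equation}\label{R1}
\cF(g,X_j)=\Lambda_j\chi .
\end{equation}

Suppose now that $g$ is flat, that $\chi=0$, and that the linearization of $\cF$ at $X_j$ is $\Box$. The last condition holds in the vacuum, and it always holds if $\cF=\Box X$. A prime will denote linearization in $\phi$. Differentiating (\ref{R1}), and then comparing terms of second order in $B$, gives
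\begin{equation}\label{R2}
\Lambda_j\chi'=\Box X_j',\qquad
\xi_j\Omega(\gamma_j)=\Lambda_jH\Lambda_j^\dagger+\Box R_j+R_j^\dagger\Box,\qquad R_j=X_j'\Sigma_j .
\end{equation}

We use exponentials $e^{k\cdot x}$ with $k\in V=\CC^d$. In the vacuum, let $M(k)$, $\Theta_j(k)$ and $\Lambda_j(k)$ be the symbols of $\chi'$, $X_j'$ and $\Lambda_j$. Then
\begin{equation}\label{sym}
k^2\Theta_j(k)=\Lambda_j(k)M(k).
\end{equation}
By nondegeneracy and covariance, $\det M$ is a nonzero polynomial in $k^2$. It vanishes at $k^2=0$, because $\cF$ does not contain $Y$. For null $k\ne0$ define
\begin{equation}
W(k)=\big\{(\Lambda_1(k)f,\dots,\Lambda_N(k)f):f\in\CC^{d+r}\big\}\subset V\otimes\CC^N .
\end{equation}
Clearly $\dim W(k)\le d+r$. By (iii), $W(Lk)=(L\otimes1)W(k)$ for all $L\in O(d,\CC)$.

\subsection{Scattering of residual gauge modes}

Consider $m\ge1$ \emph{gauge legs} $\theta_le^{k_l\cdot x}$ with nonzero null momenta. Allow also one \emph{metric leg}, $g^{\mu\nu}=\eta^{\mu\nu}+h^{\mu\nu}e^{p\cdot x}$. Keep only terms at most linear in each leg, so that Fourier components are labelled by subsets $I$ of legs, with momenta $k_I$.

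Suppose the total momentum $k$ is null and nonzero. Solve $\cF=0$ for the components $X_I$ with $I$ a proper subset. The component of $\cF$ containing all legs does not involve the corresponding component of $X$, since $k^2=0$. It defines a multilinear amplitude $\cM(\theta_1,\dots,\theta_m)\in V$, which depends only on $\cF$.

Call the momenta \emph{admissible} if they are not all parallel and $\det M(k_I)\ne0$ for every nonempty proper subset $I$ other than a single gauge leg. For admissible momenta we claim
\begin{equation}\label{clos}
w^{(l)}\in W(k_l)\ \ (l=1,\dots,m)\quad\Longrightarrow\quad
\big(\cM(w^{(1)}_j,\dots,w^{(m)}_j)\big)_{j=1}^N\in W(k).
\end{equation}

To prove this, choose $z\ge1$ such that $(k^2)^zM(k)^{-1}$ is regular on the light cone. Since the momenta are not all parallel, the implicit function theorem lets us deform them, at fixed sum, so that $k_l^2=\epsilon_l$. We work with coefficients in the ring
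\[
{\cal R}=\CC[\epsilon_1,\dots,\epsilon_m]/(\epsilon_1^z,\dots,\epsilon_m^z).
\]
Write $w_j^{(l)}=\Lambda_j(k_l)f_l$ at $\epsilon=0$, and let $\phi_l$ be the reduction to ${\cal R}$ of the regular function $\epsilon_l^zM(k_l)^{-1}f_l$. Then $M(k_l)\phi_l=0$, and (\ref{sym}) gives $\Theta_j(k_l)\phi_l=\epsilon_l^{z-1}\Lambda_j(k_l)f_l$.

By admissibility, these data extend to a solution of $\chi_I=0$ for all proper subsets $I$. By (\ref{R1}), each $X_j$ solves $\cF_I=0$ for the same subsets. The component of (\ref{R1}) containing all legs is then
\begin{equation}
(\epsilon_1\cdots\epsilon_m)^{z-1}\cM(w^{(1)}_j,\dots,w^{(m)}_j)=\Lambda_j(k)\chi_{\rm all}.
\end{equation}
The prefactor annihilates every $\epsilon_l$, so the left side may be evaluated at the undeformed momenta. Taking its coefficient proves (\ref{clos}).

We next determine the structure of $W$. There are six covariant vectors bilinear in $\gamma$ and $Z$. Two of them contain $\eta^{bc}Z^e{}_{bc}$ and are removed by redefining $B$. Hence we may write
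\begin{equation}\label{exp}
\cF^a=\Box X^a+a_1\gamma^{bc}Z^a{}_{bc}+a_2\gamma^{ab}Z^e{}_{be}+a_3\gamma^b{}_bZ^{ea}{}_e+a_4\gamma^b{}_eZ^{ea}{}_b+O(\gamma^2Z).
\end{equation}

Take one gauge leg $\theta e^{q\cdot x}$ and a metric leg with $p=k-q$, $hp=0$ and ${\rm tr}\,h=0$. The gauge leg has $\gamma=q\theta+\theta q$ and $Z^a{}_{bc}=\theta^aq_bq_c$. The metric leg has $\gamma=h$ and $Z_{abc}=\frac12(p_bh_{ac}+p_ch_{ab}-p_ah_{bc})$. Put $y=hq$, $\nu=q\cdot y$ and $\sigma=k\cdot q$. The amplitude is
\begin{equation}\label{M1}
\cM_1\theta=(1+a_1)\nu\theta+a_1\big[\sigma h\theta+(p\cdot\theta)y-(y\cdot\theta)p\big]+a_2(q\cdot\theta)y+a_4(y\cdot\theta)k .
\end{equation}
It follows that
\begin{equation}\label{M1b}
\begin{aligned}
\cM_1q&=(1+2a_1)\nu q+2a_1\sigma y+(a_4-a_1)\nu k,\\
k\cdot\cM_1\theta&=\theta\cdot\big[(1+2a_1)\nu k+2a_1\sigma y\big]\qquad\text{if }q\cdot\theta=0 .
\end{aligned}
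\end{equation}
For generic $\sigma$ the momenta are admissible. For generic $h$ we have $\nu\ne0$, and $q,k,y$ are linearly independent. The numbers $1+2a_1$ and $a_1$ cannot both vanish. So $\cM_1$ maps neither $\CC q$ into $\CC k$ nor $q^\perp$ into $k^\perp$.

Consider the algebra of matrices $T$ on $V$ for which $T\otimes1$ preserves $W(q)$. It contains the stabilizer of $q$ in $O(d,\CC)$, whose only nontrivial invariant subspaces are $\CC q$ and $q^\perp$. By (\ref{clos}) it also contains $L\cM_1$, where $Lk=q$, and this matrix preserves neither subspace. The algebra therefore acts irreducibly, and by Burnside's theorem it is the full matrix algebra. Consequently
\begin{equation}\label{WU}
W(q)=V\otimes U,\qquad U\subset\CC^N,\qquad \dim U\le1+r/d .
\end{equation}
Lorentz covariance makes $U$ independent of $q$.

We multiply elements of $\CC^N$ componentwise, and write $U^m$ for the span of $m$-fold products. Regard $\xi=(\xi_j)$ as an element of $\CC^N$. Then
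\begin{equation}\label{one}
1\in U,\qquad \xi\in U^2 .
\end{equation}
For the first relation, apply (\ref{R1}) at first order in an arbitrary metric perturbation with null momentum $k$. The change of coordinates contributes only a multiple of $k^2$. The left side is thus $hk-\frac12k\,{\rm tr}\,h$ for every $j$, and this can be nonzero. For the second, (\ref{R2}) in the vacuum gives $\xi_j\eta=\Lambda_j(k)H(k)\Lambda_j(-k)^T$ on the light cone.

\subsection{Non-harmonic gauge conditions}

Suppose that some admissible amplitude with $m\ge2$ gauge legs is nonzero. Inserting $w^{(l)}=\theta_l\otimes u^{(l)}$ in (\ref{clos}) gives $U^m\subset U$. By (\ref{one}), $U$ is then an algebra containing $1$ and $\xi$. The $\xi_j$ are distinct, so the powers of $\xi$ span $\CC^N$. Hence $\dim U=N$, and (\ref{WU}) gives (a). It remains to exhibit such an amplitude for every non-harmonic $\cF$. There are three cases.

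{\it Case 1: $(a_2,a_3,a_4)\ne0$.} Take two gauge legs with independent momenta and $k_1\cdot k_2=0$, which is possible for $d\ge4$. Write $s_{lm}=k_l\cdot\theta_m$. From (\ref{exp}),
\begin{equation}
\cM=a_2\,(s_{21}s_{22}\,k_1+s_{12}s_{11}\,k_2)+(2a_3s_{11}s_{22}+a_4s_{12}s_{21})(k_1+k_2).
\end{equation}
The four numbers $s_{lm}$ are independent, so $\cM$ does not vanish identically.

{\it Case 2: $a_2=a_3=a_4=0$ and $a_1\ne0$.} This case includes the linear de Donder gauge for $g=\eta+h$, which has $a_1=-1$. We use a soft limit in the manner of Weinberg \cite{wein}.

Fix generic null vectors $k,q,\ell$. Take gauge legs $\theta_1$ and $\theta_2$ with momenta $t\ell$ and $q$. Take a transverse traceless metric leg with momentum $k-q-t\ell$, depending smoothly on $t$. The momenta are admissible for small $t\ne0$.

Since $\cF$ contains only derivatives of $X$, every vertex attached to leg 1 is $O(t)$. The vertex joining leg 1 to a mode $\theta$ of momentum $q+O(t)$ is
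\[
2a_1t\,(\ell\cdot q)(\theta_1\cdot q)\,\theta+O(t^2).
\]
Using $(q+t\ell)^2=2t\,q\cdot\ell$ and $(k-t\ell)^2=-2t\,k\cdot\ell$, we find the two-leg components
\begin{equation}
X_{12}=-a_1(\theta_1\cdot q)\theta_2+O(t),\qquad
X_{h2}=\frac{\cM_1\theta_2}{2t\,k\cdot\ell}+O(1),\qquad X_{h1}=O(t).
\end{equation}
Only two terms of the amplitude survive as $t\to0$: the metric leg joined to $X_{12}$, and leg 1 joined to $X_{h2}$. Their sum is
\begin{equation}
\cM=a_1\,\theta_1\cdot(k-q)\,\cM_1\theta_2+O(t).
\end{equation}
By (\ref{M1b}), $\cM_1\ne0$. Thus $\cM\ne0$ for suitable polarizations and small $t$.

{\it Case 3: all $a_i=0$.} At each order, a term that vanishes on $\eta$-traceless $Z$ can be removed by redefining $B$. If this succeeds at every order, $\cF$ is equivalent to $\Box X$. Otherwise we arrive at
\[
\cF=\Box X+D(\gamma)Z+\text{higher orders},
\]
where $D$ is homogeneous of degree $m-1\ge2$ and does not vanish on traceless $Z$.

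Take $m$ gauge legs and a flat metric. Then $X_I=0$ for $1<|I|<m$, and $\cM=\sum_l\cM^{(l)}$. Here $\cM^{(l)}$ is the contact term with $Z=\theta_lk_lk_l$ and the other legs inserted in $\gamma$. For null $k$, the tensors $\theta kk$ span the traceless $Z$, and the tensors $k\theta+\theta k$ span all $\gamma$. So $\cM^{(1)}\ne0$ for generic polarizations and generic null $k_l$, where the total momentum is not yet constrained.

Now rescale $k_l\to t_lk_l$ and $\theta_l\to\theta_l/t_l$. The contact term becomes the nonzero linear form $\sum_lt_l\cM^{(l)}$. The total momentum is null on the quadric
\[
\sum_{l<l'}t_lt_{l'}\,k_l\cdot k_{l'}=0 .
\]
This quadric has rank at least three, because the Gram determinant of $k_1,k_2,k_3$ is $2(k_1\cdot k_2)(k_1\cdot k_3)(k_2\cdot k_3)\ne0$. It is therefore irreducible and lies in no hyperplane. At a generic point of it the linear form, every $t_l$ and the total momentum are nonzero.

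For a proper subset $I$ with $|I|\ge2$, the quadratic form $k_I^2$ is nonzero and omits a variable on which the quadric depends. So it is also nonzero at a generic point. An overall scaling avoids the other zeros of $\det M$, and we obtain a nonzero admissible amplitude.

This proves (a). The action (\ref{rep}) has $r=(N-1)d$ and attains the bound.

\subsection{The weight}

Let $\cF=\Box X$ and $\Omega\ne\eta$. For a matrix $E$, let $\Omega_m$ be the $m$-th derivative at $E=0$ of $\Omega(E+E^T+EE^T)$. Some $\Omega_m$ with $m\ge2$ is nonzero. This is immediate if $\Omega-\eta$ starts at degree two or higher. If $\Omega$ has a nonzero linear term, take $E$ antisymmetric. The second-order term is then that linear term evaluated on $EE^T$, and such matrices span the symmetric tensors.

Fix this $m$. The matrices $\theta k$ with $k$ null span all matrices. Hence $\Omega_m(\theta_1k_1,\dots,\theta_mk_m)\ne0$ for generic polarizations and generic null momenta. We may also assume $\det M(k_I)\ne0$ for all $I$ with $|I|\ge2$, including the total momentum $P$.

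For any $u^{(1)},\dots,u^{(m)}\in U$, the construction in the proof of (\ref{clos}) now gives a solution over ${\cal R}$ of all components of $\chi=0$, with flat metric. Since $\Box X_j=0$, this background has exactly
\begin{equation}\label{bg}
X_j=x+\sum_l\epsilon_l^{z-1}u^{(l)}_j\theta_l\,e^{k_l\cdot x}.
\end{equation}

Let $B=ve^{k\cdot x}$ with $k$ null. We claim that, in this background, each component of $\Lambda_j^\dagger B$ lies in $U\otimes{\cal R}$ as a function of $j$. Let $\lambda\in\CC^N$ annihilate $U$, and put $\rho=\sum_j\lambda_j\Lambda_j^\dagger B$. The first relation in (\ref{R2}) gives $\chi'^\dagger\rho=0$. The background-independent part of $\rho$ vanishes by (\ref{WU}).

For nonempty $I$, the equation expresses $M(-k-k_I)^T\rho_I$ in terms of components labelled by proper subsets of $I$. This matrix is invertible for generic null $k$, because $(k+k_I)^2$ is not constant on the light cone. By induction $\rho=0$ for generic null $k$. Each $\rho_I$ is polynomial in $k$, so $\rho=0$ for all null $k$. This proves the claim.

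Choose null $k,k'$ with $k+k'+P=0$. Evaluate the second relation in (\ref{R2}) between plane waves with these momenta, and take the component containing all $m$ legs. The terms with $\Box$ drop out. By the claim, the right side lies in $U^2\otimes{\cal R}$. By (\ref{bg}), the left side is
\begin{equation}
(\epsilon_1\cdots\epsilon_m)^{z-1}\,\xi_j\,u^{(1)}_j\cdots u^{(m)}_j\;\Omega_m(\theta_1k_1,\dots,\theta_mk_m),
\end{equation}
contracted with two arbitrary vectors. Thus $\xi U^m\subset U^2$.

Since $1\in U$ and $m\ge2$, it follows that $\xi U^2\subset U^2$. So $U^2$ contains all powers of $\xi$ and equals $\CC^N$. Therefore $N\le\frac12\dim U(\dim U+1)$, which proves (b).

To attain this bound with $r=nd$, take $n+1$ copies $(X^\kappa,b_\kappa)$. Let $e_j$ run over the $(n+1)(n+2)/2$ vertices and edge midpoints of the standard simplex $\sum_\kappa e_\kappa=1$. The matrices $e_je_j^T$ form a basis of the symmetric matrices. Hence there is a unique symmetric $H^{\kappa\kappa'}$ with
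\[
e_{j\kappa}e_{j\kappa'}H^{\kappa\kappa'}=\xi_j\,\Omega(\gamma[e_j\cdot X])\qquad\text{for all }j .
\]
Use the gauge fermion $\langle c_{\star\kappa},\Box X^\kappa+\frac12H^{\kappa\kappa'}b_{\kappa'}\rangle$. Let $\bar e_1,\dots,\bar e_n$ be a basis of the vectors whose entries sum to zero. In frame $j$ put $X_j=e_j\cdot X$, $Y^i=\bar e_i\cdot X$ and $b=e_jB+\sum_i\bar e_iY_{\star i}$, and transform the ghosts in the same way. The ghost-free action then has the form (\ref{Gj}) for every $j$. This example satisfies (i)--(iii), although we do not claim that its gaugeon loops cancel. The theorem is proved.

\section{Conclusions}

We have constructed a gaugeon formalism for nonlinear Einstein--Maxwell theory. Its finite quantum gauge transformation has a local bosonic field-dependent parameter and unit Jacobian, and it reaches every value of the gauge parameters. It relates Green functions with sources to all orders and yields the closed formula (\ref{lkf}). With further quartets it also reaches the axial gauge, which a spacetime-independent parameter cannot do.

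We have also shown that this possibility characterizes the gauge-fixing term (\ref{gf}). Every other covariant first-order completion of the de Donder gauge has the same free propagator, but needs an unbounded number of gaugeons as the number of connected gauge parameters grows. The theorem gives the exact count.

The statements about Green functions are perturbative and refer to regularized quantities. We have not treated the renormalization of the composite operators in (\ref{Z}), nor the global invertibility of $x\mapsto x+\tau Y$. It would be interesting to extend the classification to covariant conditions $\partial^bh_{ab}-\lambda\,\partial_ah$ with $\lambda\ne1/2$, whose ghost propagators have double poles.

\begin{thebibliography}{99}
\bibitem{yo} K. Yokoyama, Prog. Theor. Phys. {\bf 51}, 1956 (1974).
\bibitem{yk} K. Yokoyama and R. Kubo, Prog. Theor. Phys. {\bf 52}, 290 (1974).
\bibitem{iz} K. Izawa, Prog. Theor. Phys. {\bf 88}, 759 (1992).
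\bibitem{kse} M. Koseki, M. Sato and R. Endo, Prog. Theor. Phys. {\bf 90}, 1111 (1993), hep-th/9308012.
\bibitem{sak} S. Sakoda, Prog. Theor. Phys. {\bf 117}, 745 (2007), hep-th/0703270.
\bibitem{sem} T. Saito, R. Endo and H. Miura, Prog. Theor. Exp. Phys. {\bf 2016}, 023B02 (2016), arXiv:1508.02923.
\bibitem{up1} S. Upadhyay, Eur. Phys. J. C {\bf 74}, 2737 (2014), arXiv:1312.7206.
\bibitem{up2} S. Upadhyay, Ann. Phys. {\bf 344}, 290 (2014), arXiv:1403.6166.
\bibitem{jm} S. D. Joglekar and B. P. Mandal, Phys. Rev. D {\bf 51}, 1919 (1995).
\bibitem{ll} P. M. Lavrov and O. Lechtenfeld, Phys. Lett. B {\bf 725}, 382 (2013).
\bibitem{src} S. Upadhyay, EPL {\bf 105}, 21001 (2014), arXiv:1402.3373.
\bibitem{nak} N. Nakanishi, Publ. Res. Inst. Math. Sci. {\bf 19}, 1095 (1983).
\bibitem{kugo} T. Kugo, Symmetry {\bf 13}, 1408 (2021).
\bibitem{frob} M. B. Fr\"ob, {\it Gauge-invariant quantum gravitational corrections to correlation functions}, arXiv:1710.00839.
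\bibitem{tv} G. 't Hooft and M. Veltman, {\it Diagrammar}, CERN report 73-9 (1973).
\bibitem{bm} P. Breitenlohner and D. Maison, Commun. Math. Phys. {\bf 52}, 11 (1977).
\bibitem{lkf} L. D. Landau and I. M. Khalatnikov, Sov. Phys. JETP {\bf 2}, 69 (1956); E. S. Fradkin, Sov. Phys. JETP {\bf 2}, 361 (1956).
\bibitem{wein} S. Weinberg, Phys. Rev. {\bf 135}, B1049 (1964).
\end{thebibliography}

\end{document}
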